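\documentclass[preprint,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lmin}{\lambda_{\min}}

\begin{document}
\begin{frontmatter}
\title{Coherence-Optimal Sampling Without the Logarithm:\\
A Sharp Threshold for Least-Squares Polynomial Chaos Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Least-squares Polynomial Chaos (PC) regression with $P$ basis functions is known to be stable given on the order of $P\log P$ independent coherence-optimal samples. We show that the logarithm disappears in all but the lowest dimensions. Our main tool is a bound for an arbitrary orthonormal system. With high probability, the smallest eigenvalue of its sampled Gram matrix is at least
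$(1-\sqrt{\mu_2/N})^2-O((\mu_4\log^2N/N)^{1/4})$,
where $N$ is the number of samples, $\mu_2$ is the usual coherence parameter, and $\mu_4$ is a fourth-order coherence. The leading term is the Marchenko--Pastur edge, and logarithms multiply only $\mu_4$. For Hermite and Legendre bases of total order $p$ in $d$ variables, we prove that $\mu_4/\mu_2$ is exponentially small in $\min\{d,\log P\}$, up to a factor $\log P$. Hence, whenever $d\ge C\log\log P$ and $P$ is large, $(1+\eta)P$ independent samples give stability and near-best mean-square error, for any fixed $\eta>0$. The smallest eigenvalue then has the same limit as for a Gaussian matrix. The condition on $d$ is of the right order: for Legendre bases with $d=o(\log\log P)$, no constant multiple of $P$ samples is stable.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

In Uncertainty Quantification one studies how an output $u$ of a simulation responds to uncertain inputs. Each evaluation of $u$ may require the solution of a large system of equations, so the cost of a study is essentially the number of evaluations. A common approach is to fit a polynomial surrogate to a modest number of runs and to compute statistics from the surrogate.

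Let the input $\bm\Xi$ take values in $\mathbb R^d$ and have density $f$, and write $\|\cdot\|$ for the norm of $L_2(f)$. When the coordinates of $\bm\Xi$ are independent, products of univariate orthonormal polynomials,
\[
\psi_{\bm k}(\bm\xi)=\prod_{i=1}^d\psi_{k_i}(\xi_i),\qquad |\bm k|:=k_1+\dots+k_d\le p,
\]
form the Polynomial Chaos (PC) basis of total order $p$. It has $P=\binom{p+d}{d}$ elements, which we also list as $\psi_1,\dots,\psi_P$ when no confusion can arise. Standard Gaussian inputs give the Hermite basis, and uniform inputs on $[-1,1]^d$ give the Legendre basis. Given points $\bm Y_1,\dots,\bm Y_N$, data $y_i\approx u(\bm Y_i)$ and a weight function $w$, the surrogate is
\begin{equation}
\label{eq:ls}
\hat u\in\mathop{\arg\min}_{v\in\operatorname{span}\{\psi_k\}}\ \sum_{i=1}^N w(\bm Y_i)^2\,\bigl(y_i-v(\bm Y_i)\bigr)^2 .
\end{equation}
A unique solution requires $N\ge P$. We ask how much larger $N$ must be when the points are drawn independently.

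Cohen, Davenport and Leviatan \cite{CDL} derived from the matrix Chernoff inequality \cite{Tropp}, whose antecedent is \cite{Rudelson}, that $N\gtrsim\mu_2\log P$ suffices. Here $\mu_2$ is the coherence parameter recalled in Section~\ref{sec:coh}. Hampton and Doostan \cite{HD} chose the sampling density that minimizes $\mu_2$. Their \emph{coherence-optimal} sampling, also known as Christoffel or leverage-score sampling, has $\mu_2=P$ and so needs $N\gtrsim P\log P$; see also \cite{CM,NJZ}. The coupon collector problem shows that the logarithm cannot be removed for general bases. Subsequent work therefore reached $N=O(P)$ by giving up independence: points are selected sequentially, or are extracted from a larger sample \cite{CP,DC,ChD,CDKU}. For independent samples, $P\log P$ has remained the standard guarantee \cite{Adcock,KU}.

A second line of work avoids logarithms by assuming that moments are equivalent \cite{SV,KM,Oliveira}. In the notation below, Oliveira's theorem \cite{Oliveira} requires $N\gtrsim\mu_4P$. This is linear in $P$ for a fixed order, but $\mu_4$ is in general unbounded as $p$ grows. The exact location of the smallest eigenvalue is known for matrices with independent entries \cite{BY}, and for independent rows whose projections onto all large subspaces concentrate \cite{CT}. The limiting spectral distribution is known for several tensor models \cite{BVZ,CYY}, but it does not control individual eigenvalues. The universality theory of \cite{BvH} needs summands that are small compared with a power of $1/\log P$, which excludes $N\asymp P$.

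\subsection{Contributions of This Work}

We first prove that $N\ge(1+\eta)\mu_2$ together with $N\gtrsim_\eta\mu_4\log^2N$ suffices for stability, for every orthonormal system and every sampling density (Theorem~\ref{thm:main}). The earlier conditions contain the products $\mu_2\log P$ and $\mu_4P$, and ours contains neither. The theorem allows $\mu_4$ to be almost as large as $P/\log^2P$ and still identifies the smallest eigenvalue exactly in the limit (Theorem~\ref{thm:limit}). This range of $\mu_4$ cannot be extended by more than one logarithmic factor.

We then estimate $\mu_4$ for the Hermite and Legendre bases, uniformly in $d$ and $p$ (Theorem~\ref{thm:mu4}). It follows that the method of \cite{HD}, with no modification, has a sharp threshold at $N=P$ whenever $d\ge C\log\log P$ (Theorem~\ref{thm:pc}). For large $d$ this covers every order up to $\exp(\exp(cd))$. For the Legendre basis we prove a converse, so that $\log\log P$ is the critical order of the dimension (Theorem~\ref{thm:converse}).

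The proof of Theorem~\ref{thm:main} uses the barrier method of Batson, Spielman and Srivastava \cite{BSS}. That method was applied to independent samples in \cite{SV,CT}, and it was combined with high powers of the resolvent in \cite{ALO,LS}. We also use the idea of moving the spectral parameter so that the resolvent has no drift, as in \cite{vSW}. The new ingredient is a matrix-valued correction of the barrier. It cancels the term responsible for the logarithm, and its total size can be bounded by testing the resolvent only on vectors that can occur as samples.

Section~\ref{sec:general} gives the definitions and the general theorems, and Section~\ref{sec:pc} treats the Hermite and Legendre bases. Section~\ref{sec:examples} contains examples that delimit the results. The proofs are in Section~\ref{sec:proofs}.

\section{Review, Definitions and Recovery Results}
\label{sec:general}

In this section $\psi_1,\dots,\psi_P$ is any real orthonormal system in $L_2(f)$. Throughout the paper, $|\cdot|$ is the Euclidean norm of a real vector and $\preceq$ is the positive semidefinite order. Unless they are defined explicitly, $C$ and $c$ are positive absolute constants that may change from line to line.

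\subsection{Sampling Definitions}

A sampling scheme is given by a positive function $w$ with $\int f/w^2=1$. The points $\bm Y_i$ are independent copies of a random point $\bm Y$ with density $f/w^2$. Set
\[
X:=w(\bm Y)\bigl(\psi_1(\bm Y),\dots,\psi_P(\bm Y)\bigr)^T,
\qquad
\bm M:=\frac1N\sum_{i=1}^NX_iX_i^T ,
\]
where $X_i$ corresponds to $\bm Y_i$. Orthonormality gives $\E XX^T=I$. The stability of \eqref{eq:ls} is measured by the smallest eigenvalue $\lmin(\bm M)$. The coherence-optimal scheme of \cite{HD} is
\begin{equation}
\label{eq:opt}
w^2=\frac{P}{B^2},\qquad B^2(\bm\xi):=\sum_{k=1}^P\psi_k(\bm\xi)^2 .
\end{equation}

\subsection{Coherence Parameter Definitions}
\label{sec:coh}

We use the coherence parameter of \cite{CDL,HD} and a \emph{fourth-order coherence},
\[
\mu_2:=\operatorname{ess\,sup}|X|^2,\qquad
\mu_4:=\sup_{|v|=1}\E\,(v^TX)^4 .
\]
We assume that $\mu_2$ is finite. One always has $\mu_2\ge P$ and $1\le\mu_4\le\mu_2$. For the scheme \eqref{eq:opt}, $|X|^2=P$ identically, and
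\begin{equation}
\label{eq:theta}
\frac{\mu_4}{P}=\sup\left\{\int\frac{v^4}{B^2}\,f\,d\bm\xi\ :\ v\in\operatorname{span}\{\psi_k\},\ \|v\|=1\right\}.
\end{equation}
Every such $v$ satisfies $v^2\le B^2$. The ratio \eqref{eq:theta} is small when no $v$ carries much of its mass at points where it comes close to this bound.

\subsection{Convergence Theorems}

The first two theorems concern only the random vector $X$. They apply to any random vector in $\mathbb R^P$ with $\E XX^T=I$.

\begin{thm}
\label{thm:main}
Let $N\ge\mu_2$ and $0<\delta<1$. With probability at least $1-\delta$,
\[
\lmin(\bm M)\ \ge\ \left(1-\sqrt{\frac{\mu_2}{N}}\right)^2
-22\left(\frac{\mu_4\log^2(2N/\delta)}{N}\right)^{1/4}.
\]
\end{thm}

Since $1-(1+\eta)^{-1/2}\ge\eta/4$ for $0<\eta\le1$, we obtain an explicit sample size.

\begin{cor}
\label{cor:N}
Let $0<\eta\le1$. If
\[
N\ge\max\bigl\{(1+\eta)\mu_2,\ C\eta^{-8}\mu_4\log^2(2N/\delta)\bigr\},
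\]
then $\lmin(\bm M)\ge\eta^2/32$ with probability at least $1-\delta$.
\end{cor}

For coherence-optimal sampling the leading term in Theorem~\ref{thm:main} is exact.

\begin{thm}
\label{thm:limit}
Consider a sequence of problems with $|X|^2=P\to\infty$, $P/N\to\gamma\in(0,1)$ and $\mu_4\log^2P/P\to0$. Then $\lmin(\bm M)\to(1-\sqrt\gamma)^2$ in probability.
\end{thm}

\subsection{Recovery from Noisy Evaluations}

Let $u\in L_2(f)$, let $u_P$ be its orthogonal projection onto the span of the basis, and let $e_T=u-u_P$ be the truncation error. Suppose that $y_i=u(\bm Y_i)+e_i$, where the pairs $(\bm Y_i,e_i)$ are independent and identically distributed and $\E(e_i\mid\bm Y_i)=0$. Put $\sigma_M^2=\int\E(e_i^2\mid\bm Y_i=\bm\xi)f(\bm\xi)\,d\bm\xi$. The following form of the standard argument \cite{CDL,HD,ChD} converts eigenvalue bounds into error bounds.

\begin{thm}
\label{thm:error}
For $\Lambda>0$, let $\mathcal E$ be the event $\lmin(\bm M)\ge\Lambda$. Then
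\[
\E\bigl(\|u-\hat u\|^2\,\bm 1_{\mathcal E}\bigr)
\le\|e_T\|^2+\min\left\{\frac1\Lambda,\frac{\mu_2}{N\Lambda^2}\right\}\bigl(\|e_T\|^2+\sigma_M^2\bigr).
\]
\end{thm}

\noindent{\bf Remark.} The event $\mathcal E$ can be checked before $u$ is evaluated. Redrawing the points until it occurs multiplies the bound by $1/\Prob(\mathcal E)$ and costs no further model runs.

\section{Sampling Hermite and Legendre Expansions}
\label{sec:pc}

We now take the Hermite or Legendre basis of total order $p\ge2$ in $d$ variables, sampled according to \eqref{eq:opt}.

\subsection{Fourth-Order Coherence}

\begin{thm}
\label{thm:mu4}
For both bases, all $d\ge1$ and all $p\ge2$,
\[
\mu_4\le C\,P\log P\cdot\exp\bigl(-c\min\{d,\log P\}\bigr).
\]
\end{thm}

\subsection{The Threshold at $N=P$}

\begin{thm}
\label{thm:pc}
There is an absolute constant $C_*$ such that the following hold for both bases whenever $d\ge C_*\log\log P$.
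\begin{enumerate}
\item[(i)] For every $N\ge P$, with probability at least $1-1/N$,
\[
\lmin(\bm M)\ge\bigl(1-\sqrt{P/N}\bigr)^2-C/\log P .
\]
\item[(ii)] If $P\to\infty$ and $P/N\to\gamma\in(0,1)$, then $\lmin(\bm M)\to(1-\sqrt\gamma)^2$ in probability.
\item[(iii)] Let $0<\eta\le1$, let $P$ exceed a constant depending only on $\eta$, and let $N\ge(1+\eta)P$. There is an event $\mathcal E$ of probability at least $1-1/N$ such that, for every $u\in L_2(f)$ and exact data,
\[
\E\bigl(\|u-\hat u\|^2\,\bm 1_{\mathcal E}\bigr)\le(1+32\eta^{-2})\,\|u-u_P\|^2 .
\]
\end{enumerate}
\end{thm}

No method can recover all polynomials in the space from fewer than $P$ values, so the sample size in (iii) is asymptotically the smallest possible. Also, $\log P\le d\log(p+1)$. For large $d$, the hypothesis therefore holds as soon as $\log\log(p+1)\le d/(2C_*)$.

\subsection{Low Dimensions}

\begin{thm}
\label{thm:converse}
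For the Legendre basis, suppose that $P\to\infty$, that $d=o(\log\log P)$, and that $N/P$ stays bounded. Then $\lmin(\bm M)\to0$ in probability.
\end{thm}

\section{Examples}
\label{sec:examples}

\subsection{One Logarithm Must Remain}

Let $P=Jk$, and split $\mathbb R^P$ into $J$ coordinate blocks of size $k$. Choose a block uniformly, and let $X$ be uniform on the sphere of radius $\sqrt P$ in that block. Then $\mu_2=P$ and $\mu_4=3P/(k+2)\in[J,3J]$. Take $N=\lceil\frac12J\log J\rceil$ and $k\le\frac14\log J$, so that $N\ge2\mu_2$ and $N\asymp\mu_4\log P$. As $J\to\infty$, some block receives no sample with probability tending to one, and then $\bm M$ is singular. Thus $\log^2$ in Corollary~\ref{cor:N} cannot be replaced by a factor that is $o(\log P)$.

\subsection{The Estimate Must Be One-Sided}

With probability $(\log P)^{-3}$ let $X$ be $\sqrt P$ times a random coordinate vector, and otherwise let $X$ be uniform on the sphere of radius $\sqrt P$. Then $\mu_4\le3+P/\log^3P$, so Theorem~\ref{thm:limit} applies with $N=2P$. However, the largest number of repetitions of a coordinate vector tends to infinity in probability, and so does the largest eigenvalue of $\bm M$. No argument that bounds the spectral norm of $\bm M-I$ can therefore give our results. Theorem~\ref{thm:error} needs only the smallest eigenvalue.

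\section{Proofs}
\label{sec:proofs}

Auxiliary symbols are local to the subsection in which they are introduced.

\subsection{Proof of Theorem~\ref{thm:main}}

We reveal the samples in continuous time and maintain a positive definite matrix $A$. It consists of the samples seen so far, with weights at most one, minus a growing barrier. If $A$ is still positive definite at the end, then $\bm M$ dominates the barrier. The weights occur only in the proof.

\medskip
\noindent{\it Step 1: parameters.} We may assume $N\ge2$. Put
\[
q=\lceil3\log(2N/\delta)\rceil,\qquad
\eps=(3q^2\mu_4/N)^{1/4},\qquad
r=\max\{\sqrt{\mu_2/N},\eps\}.
\]
We will show that, with probability at least $1-\delta$,
\begin{equation}
\label{eq:goal}
\lmin(\bm M)\ge(1-r)^2-6\eps .
\end{equation}
This suffices, since $(1-r)^2\ge(1-\sqrt{\mu_2/N})^2-2\eps$, $q\le4\log(2N/\delta)$ and $8\cdot48^{1/4}<22$. The theorem is trivial unless $\eps<1/8$ and $r\le1-\eps$, so we assume both. Define
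\[
a=\frac r{1-r},\quad \bar a=a+\eps,\quad c=\frac1{1+\bar a},\quad
\kappa=\frac{\eps^2}{\bar a},\quad h=\frac q{2\eps^2},\quad H=eh,\quad \zeta=\frac q\eps .
\]
Using $\mu_4\ge1$, and hence $\eps^4\ge3q^2/N$, one checks that
\begin{equation}
\label{eq:par}
c^2\bar a\le1,\quad \kappa\le\eps,\quad \frac a{r^2}\le h,\quad H\le\sqrt N,\quad
\frac1N\le\frac\eps4,\quad \zeta H\,\frac{\mu_4}N\le\frac\eps2 .
\end{equation}
Let $x$ have the law of $X/\sqrt N$, and let $\E_x$ denote averaging over a fresh copy of $x$. Then
\[
|x|\le r,\qquad N\E_x\,xx^T=I,\qquad N\E_x(v^Tx)^4\le\frac{\mu_4}N|v|^4 .
\]

\medskip
\noindent{\it Step 2: the process.} Let the vectors $X_i/\sqrt N$, $i=1,2,\dots$, arrive at the times of an independent Poisson process of rate $N$. Start from $A_0=(r^2/a)I$, and write $R_t=A_t^{-1}$. Between arrivals, let
\begin{equation}
\label{eq:flow}
\dot A=-(c-\eps)I+\kappa D,\qquad D:=N\E_x\bigl[\,|Rx|^2\,xx^T\bigr]\succeq0 .
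\end{equation}
Equivalently, $\dot R=(c-\eps)R^2-\kappa RDR$. Call a vector $x$ \emph{admissible} if $x^TRx\le\bar a$ for the current $R$. An inadmissible arrival is ignored. At an admissible arrival we add $sxx^T$ to $A$, where
\[
s=\frac c{1-c\,x^TRx}\in(0,1].
\]
By the Sherman--Morrison formula, this replaces $R$ by the positive definite matrix
\begin{equation}
\label{eq:jump}
R-c\,Rxx^TR .
\end{equation}
The right side of \eqref{eq:flow} is smooth on the positive definite cone, so the process is well defined as long as $R$ stays bounded.

For a fixed vector $z$ with $|z|\le r$, set
\[
g_z(t)=z^TR_tz+\frac\eps2\int_0^t|R_{t'}z|^2\,dt',\qquad
\sigma_z=\inf\{t:g_z(t)\ge\bar a\}.
\]
Note that $g_z(0)\le a$. Let
\[
\pi_t=\E_x\bm 1\{\sigma_x\le t\},\qquad \Phi_t=\tr R_t^q .
\]
The adapted process $\pi_t$ is nondecreasing and right-continuous. Let $\tau$ be the first time at which $\pi_t\ge N^{-2}$, or $\Phi_t\ge H^q$, or $t=1-\eps$.

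By \eqref{eq:jump}, $g_z$ and $\Phi$ jump only downwards. Also $\Phi_0\le Ph^q<H^q$, because $P\le N<e^q$. Hence $R_t\preceq HI$ for $t\le\tau$. For $t<\tau$, a fresh $x$ is inadmissible with probability at most $\pi_t<N^{-2}$, and so
\begin{equation}
\label{eq:adm}
N\E_x\bigl[xx^T\bm 1\{x\text{ admissible}\}\bigr]\succeq(1-1/N)I\succeq(1-\eps/4)I .
\end{equation}
The \emph{drift} of a smooth function of the process is its time derivative plus $N$ times its mean jump. All quantities below are bounded up to $\tau$, so Dynkin's formula applies to them.

\medskip
\noindent{\it Step 3: almost all vectors remain admissible.} Fix $z$, and consider $t<\min\{\tau,\sigma_z\}$. Then $|Rz|^2\le H\,z^TRz\le H\bar a$. We use $e^{-y}-1\le-y+y^2/2$ for $y\ge0$, together with \eqref{eq:jump} and \eqref{eq:adm}. The drift of $e^{\zeta g_z}$, divided by $\zeta e^{\zeta g_z}$, is at most
\[
\Bigl(c-\frac\eps2\Bigr)|Rz|^2-c\Bigl(1-\frac\eps4\Bigr)|Rz|^2+\frac{\zeta c^2}2\frac{\mu_4}N|Rz|^4
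\le|Rz|^2\Bigl(-\frac\eps4+\frac{c^2\bar a}{2}\,\zeta H\frac{\mu_4}N\Bigr)\le0 ,
\]
where the last inequality follows from \eqref{eq:par}. Optional stopping gives $\Prob(\sigma_z\le\tau)\le e^{-\zeta\eps}=e^{-q}$. Averaging over $z$ with the law of $x$ gives $\E\pi_\tau\le e^{-q}$, and therefore
\begin{equation}
\label{eq:p1}
\Prob(\pi_\tau\ge N^{-2})\le N^2e^{-q}.
\end{equation}

\medskip
\noindent{\it Step 4: the resolvent remains bounded.} We first show that if $R-vv^T\succeq0$, then
\begin{equation}
\label{eq:taylor}
\tr(R-vv^T)^q\le\tr R^q-q\,v^TR^{q-1}v+\frac{q^2}2|v|^2\,v^TR^{q-2}v .
\end{equation}
For $s\in[0,1]$ put $m_j(s)=v^T(R-svv^T)^jv\ge0$. Then $m_j'=-\sum_{i+l=j-1}m_im_l\le0$. H\"older's inequality for the spectral measure gives $m_im_l\le m_0m_{i+l}$. The function $\tr(R-svv^T)^q$ has first derivative $-qm_{q-1}(s)$. Its second derivative is
\[
q\sum_{i+l=q-2}m_i(s)m_l(s)\le q^2m_0\,m_{q-2}(s)\le q^2m_0\,m_{q-2}(0).
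\]
Taylor's formula now proves \eqref{eq:taylor}.

Apply \eqref{eq:taylor} with $v=\sqrt c\,Rx$, and note that $N\E_x[|Rx|^2\,x^TR^qx]=\tr(DR^q)$. For $t<\tau$, the drift of $\Phi$ is at most
\[
q(c-\eps)\tr R^{q+1}-q\kappa\tr(DR^{q+1})
-qc\Bigl(1-\frac\eps4\Bigr)\tr R^{q+1}+\frac{q^2c^2}2\tr(DR^q).
\]
The two terms containing $\tr R^{q+1}$ have a nonpositive sum. We have $qc^2/2\le\kappa h$, and $y^q(h-y)\le h^{q+1}/q$ for all $y\ge0$. Since $D\succeq0$, the remaining two terms add up to at most
\[
q\kappa\tr\bigl(D\,R^q(hI-R)\bigr)\le\kappa h^{q+1}\tr D\le h^{q+1}PH^2 .
\]
Here we used $\tr D\le\tr R^2$. Thus $\E\Phi_\tau\le Ph^q(1+hH^2)$, and
\begin{equation}
\label{eq:p2}
\Prob(\Phi_\tau\ge H^q)\le P(1+hH^2)e^{-q}\le N^3e^{-q}.
\end{equation}

\medskip
\noindent{\it Step 5: the size of the correction.} By the Poisson tail bound, more than $N$ arrivals occur by time $T=1-\eps$ with probability at most $e^{-\eps^2N/2}\le e^{-q}$. Combining this with \eqref{eq:p1} and \eqref{eq:p2}, we find an event of probability at least $1-3N^3e^{-q}\ge1-\delta$ on which $\tau=T$, $\pi_T<N^{-2}$, and at most $N$ samples have arrived. We work on this event.

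If $\sigma_x>T$, then $\int_0^T|R_tx|^2dt\le2\bar a/\eps$. For every other $x$ the integral is at most $H^2\le N$. Therefore
\[
\kappa\int_0^TD_t\,dt
=\kappa N\E_x\Bigl[\Bigl(\int_0^T|R_tx|^2dt\Bigr)xx^T\Bigr]
\preceq\kappa\Bigl(\frac{2\bar a}\eps+N^2\pi_T\Bigr)I\preceq3\eps I .
\]
Every sample entered $A$ with weight at most one, so
\[
0\prec A_T\preceq r(1-r)I+\bm M-(c-\eps)(1-\eps)I+3\eps I .
\]
Finally, $c\ge1/(1+a)-\eps=1-r-\eps$ and $(c-\eps)(1-\eps)\ge c-2\eps$. This gives \eqref{eq:goal}. \qed

\subsection{Proof of Theorem~\ref{thm:limit}}

The lower bound is Theorem~\ref{thm:main} with $\delta=1/N$. For the upper bound, it is enough to show that the empirical spectral distribution of $\bm M$ converges in probability to the Marchenko--Pastur law \cite{MP}, whose support begins at $(1-\sqrt\gamma)^2$.

Fix $s\ge2$, and put $\gamma'=P/N$ and $x=X_N/\sqrt N$. Let $R=(\bm M+sI)^{-1}$, and let $R'$ be the same resolvent with the last sample omitted. Put $Q=x^TR'x$. The Sherman--Morrison formula gives
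\[
I=s\,\E R+N\,\E\frac{xx^TR'}{1+Q},\qquad 0\preceq\E R'-\E R\preceq\frac{I}{Ns^2}.
\]
For a fixed unit vector $z$, the same formula and the Efron--Stein inequality bound the variances of $z^TRz$ and $z^TR'z$ by $\mu_4/(Ns^4)=o(1)$.

Let $m>0$ solve $m(s+(1+\gamma'm)^{-1})=1$. This is the Stieltjes transform at $-s$ of the Marchenko--Pastur law with ratio $\gamma'$. Let $\Delta$ be the spectral norm of $\E R-mI$. Since $|x|^2=\gamma'\le1$, we have $\E((Q-\gamma'm)^2\mid x)^{1/2}\le\Delta+o(1)$, uniformly in $x$. Moreover,
\[
\Bigl(s+\frac1{1+\gamma'm}\Bigr)(mI-\E R)
=N\E\Bigl[\Bigl(\frac1{1+Q}-\frac1{1+\gamma'm}\Bigr)xx^TR'\Bigr]+\frac{\E R'-\E R}{1+\gamma'm}.
\]
Test the first term on the right against two unit vectors and apply the Cauchy--Schwarz inequality, using $N\E xx^T=I$ and the independence of $x$ and $R'$. Its norm is at most $(\Delta+o(1))/s$. Hence $s\Delta\le\Delta/s+o(1)$, so $\Delta\to0$.

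Averaging $z^TRz$ over an orthonormal basis shows that $P^{-1}\tr R-m\to0$ in probability, for every $s\ge2$. The spectral distributions are tight, since they have mean one. A measure on $[0,\infty)$ is determined by its Stieltjes transform on a half-line, and the claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:error}}

Put $\rho_i=w(\bm Y_i)(e_T(\bm Y_i)+e_i)$. Then $\E\rho_i^2=\|e_T\|^2+\sigma_M^2$ and $\E\rho_iX_i=0$. On $\mathcal E$, the coefficient vector of $\hat u-u_P$ is $\bm M^{-1}b$, where $b=N^{-1}\sum_i\rho_iX_i$. Its squared norm is at most $\Lambda^{-2}|b|^2$, and independence gives $\E|b|^2\le\mu_2\E\rho_1^2/N$. The squared norm is also at most $(N\Lambda)^{-1}\sum_i\rho_i^2$, because the pseudoinverse of the matrix with rows $X_i^T$ has norm at most $(N\Lambda)^{-1/2}$. Pythagoras' theorem completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:mu4}}

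Let $\theta=\mu_4/P\le1$, and fix a polynomial $v=\sum_{|\bm k|\le p}c_{\bm k}\psi_{\bm k}$ with $\|v\|=1$. In this subsection a scalar index always denotes the degree of a univariate polynomial. Put $C_0=576^6$. We prove that $\theta\le P^{-1/12}$ if $d\ge C_0p$, and that $\theta\le Ce^{-cd}\log P$ if $d<C_0p$.

\subsubsection{Low orders: $d\ge C_0p$}

In both families, $\|\psi_k\|_{L_4}\le3^{k/2}$. For Hermite polynomials this is Nelson's hypercontractive inequality \cite{Janson}, and for Legendre polynomials it follows from $|\psi_k|\le\sqrt{2k+1}$. Let $g=\sum_{k\ge1}b_k\psi_k$ be a univariate polynomial. The Cauchy--Schwarz inequality gives $\|g\|_{L_4}^2\le\sum_k6^kb_k^2$. Since $g$ has mean zero, expanding the fourth power gives
\[
\|b_0+g\|_{L_4}^4\le b_0^4+8b_0^2\|g\|_{L_4}^2+3\|g\|_{L_4}^4
\le\Bigl(\sum_{k\ge0}24^kb_k^2\Bigr)^2 .
\]
Apply this in one coordinate at a time, with Minkowski's inequality in the others. We obtain $\|v\|_{L_4}^2\le\sum24^{|\bm k|}c_{\bm k}^2\le24^p$.

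In both families, $\psi_1^2+\psi_2^2\ge1/2$ everywhere. Let $j=\lfloor p/2\rfloor\ge p/3$. Keeping only the multi-indices with $j$ nonzero entries, each equal to $1$ or $2$, we get
\[
B^2\ge2^{-j}\binom dj\ge(d/p)^{p/3}.
\]
By \eqref{eq:theta}, $\theta\le576^p(d/p)^{-p/3}\le(d/p)^{-p/6}$. Since $P\le(2ed/p)^p\le(d/p)^{2p}$, this is at most $P^{-1/12}$.

\subsubsection{High orders: two lemmas}

Assume now that $d<C_0p$. A small absolute constant $\eps\le1/2$ will be fixed below. We may assume that $d$ exceeds a constant depending on $\eps$, because $\theta\le1$. Let $\nu$ be the finite measure $B^2f\,d\bm\xi$, and set
\[
\tau=2e^{-\eps d},\qquad E=\{v^2>\tau B^2\}.
\]
Since $v^2\le B^2$, we have $\int v^4B^{-2}f\le\tau+\nu(E)$. It is therefore enough to prove that
\begin{equation}
\label{eq:nuE}
\nu(E)\le Ce^{-d}\log P .
\end{equation}

We replace the cutoff $|\bm k|\le p$ by geometric weights, for which the kernel factors over the coordinates. For $\beta>0$ define
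\[
K_\beta(x,y)=\sum_{\bm k\in\mathbb N_0^d}e^{-\beta|\bm k|}\psi_{\bm k}(x)\psi_{\bm k}(y),\qquad
F_x(\beta)=\beta p+\log K_\beta(x,x).
\]
Then $\log B^2(x)\le F_x(\beta)$ for every $\beta$. Let $k_x\in\ell_2$ be the unit vector with entries $e^{-\beta|\bm k|/2}\psi_{\bm k}(x)/\sqrt{K_\beta(x,x)}$, and put $\kappa_\beta(x,y)=\langle k_x,k_y\rangle$.

\begin{lem}
\label{lem:pack}
Suppose that $\log B^2(y)\ge F_y(\beta)-\ell$ for all $y$ in a Borel set $S$. Then
\[
\nu(E\cap S)\le e^{\ell+\eps d}\,\sup_x\,\nu\bigl\{y\in S:|\kappa_\beta(x,y)|\ge e^{-\ell-\eps d}\bigr\}.
\]
\end{lem}

\begin{proof}
The vector $b=(e^{\beta(|\bm k|-p)/2}c_{\bm k})$ has norm at most one. For $y\in G:=E\cap S$,
\[
\langle b,k_y\rangle^2=v(y)^2e^{-F_y(\beta)}\ge2\rho,\qquad\rho:=e^{-\ell-\eps d}.
\]
If $\nu_*$ denotes the supremum in the statement, then
\[
2\rho\,\nu(G)^2\le\Bigl|\int_G\operatorname{sign}(v(y))\,k_y\,d\nu(y)\Bigr|^2
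\le\iint_{G\times G}|\kappa_\beta|\,d\nu\,d\nu\le\rho\,\nu(G)^2+\nu_*\,\nu(G).
\]
Hence $\nu(G)\le\nu_*/\rho$.
\end{proof}

The squared entries of $k_x$ form a probability distribution on multi-indices, with independent coordinates. Let $a=a_x(\beta)$ and $\sigma=\sigma_x(\beta)$ be the mean and standard deviation of $|\bm k|$ under this distribution. Then $F_x'=p-a$ and $F_x''=\sigma^2$.

\begin{lem}
\label{lem:saddle}
If $a+2\sigma\le p$, then $\log B^2(x)\ge F_x(\beta)-\beta p-1$. If $a+2\sigma=p$, then $\log B^2(x)\ge F_x(\beta)-4\beta\sigma-1$.
\end{lem}

\begin{proof}
By Chebyshev's inequality, the indices with $a-2\sigma\le|\bm k|\le a+2\sigma$ have probability at least $3/4$. They all occur in $B^2$. Thus $B^2(x)\ge\frac34e^{\beta\max\{a-2\sigma,0\}}K_\beta(x,x)$, and both claims follow.
\end{proof}

\subsubsection{High orders: Hermite polynomials}

Write $r=|x|$. Mehler's formula \cite{Janson} gives
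\[
F_x(\beta)=\beta p-\frac d2\log(1-e^{-2\beta})+\frac{r^2}{1+e^\beta},\qquad
\kappa_\beta(x,y)=\exp\Bigl(-\frac{|x-y|^2}{4\sinh\beta}\Bigr).
\]
Differentiating,
\begin{equation}
\label{eq:herm}
a=\frac d{e^{2\beta}-1}+\frac{r^2}{4\cosh^2(\beta/2)},\qquad
\sigma^2=\frac d{2\sinh^2\beta}+\frac{r^2\tanh(\beta/2)}{4\cosh^2(\beta/2)}\le\frac d{2\beta^2}+\frac{r^2\beta}8 .
\end{equation}
The choice $\beta=\log2$ yields $B^2\le2^p(4/3)^{d/2}e^{r^2/3}$. Since $\int e^{5r^2/12}f=6^{d/2}$, it follows that
\[
\nu\{r^2>C_1p\}\le2^p8^{d/2}e^{-C_1p/12}\le e^{-d}
\]
for a large absolute constant $C_1$. We may therefore restrict attention to $r^2\le C_1p$.

For such $x$, the equalities in \eqref{eq:herm} show that $a+2\sigma<p$ once $\beta$ reaches an absolute constant $\beta_0$. They also show that $a>p$ for $\beta<1/(4p)$. So there is $\beta_x\in[1/(4p),\beta_0]$ at which $a+2\sigma=p$. Let $\beta$ be a point of the grid $\{\beta_0(1+\eps)^{-i}:i\ge0\}$ lying in $[\beta_x,(1+\eps)\beta_x]$. At most $C\eps^{-1}\log P$ grid points arise in this way. Put
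\[
s=r^2\beta_x^3,\qquad j=\lceil1+s/d\rceil .
\]
By \eqref{eq:herm}, $\beta_x^2\sigma^2\le jd$ throughout $[\beta_x,2\beta_x]$. Also $F_x'(\beta_x)=2\sigma_x(\beta_x)$. Lemma~\ref{lem:saddle} and Taylor's formula give, for $d$ large in terms of $\eps$,
\begin{equation}
\label{eq:Ha}
F_x(\beta)-\log B^2(x)\le1+6\sqrt{jd}+\tfrac12\eps^2jd\le\eps^2jd .
\end{equation}

Next we bound the Lebesgue density of $\nu$ at $x$, using $\log B^2\le F_x(\beta_x)$. The density is at most
\[
\bigl(2\pi(1-e^{-2\beta_x})\bigr)^{-d/2}\exp\Bigl(\beta_xp-\frac{r^2\sinh\beta_x}{4\cosh^2(\beta_x/2)}\Bigr).
\]
Substitute $p=a+2\sigma$ and use $\sinh\beta_x-\beta_x\ge\beta_x^3/6$. The exponent is then at most $d/2+2\sqrt{jd}-c_1s$, where $c_1=1/(24\cosh^2(\beta_0/2))$. Since $s\ge(j-2)d$ and $2\sqrt{jd}\le c_1jd/2+2/c_1$, we obtain
\begin{equation}
\label{eq:Hb}
B^2(x)f(x)\le(C/\beta)^{d/2}e^{-c_1jd/2},
\end{equation}
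with $C$ independent of $\eps$.

For a grid point $\beta$ and an integer $j\ge1$, let $S_{\beta,j}$ be the set on which $F_x(\beta)-\log B^2(x)\le\eps^2jd$ and \eqref{eq:Hb} both hold. By \eqref{eq:Ha} and \eqref{eq:Hb}, these sets cover $\{r^2\le C_1p\}$. Apply Lemma~\ref{lem:pack} with $\ell=\eps^2jd$. The set in that lemma lies in a ball of squared radius $4\sinh\beta\cdot\eps(1+\eps j)d$. A ball of radius $\varrho$ has volume at most $(2\pi e\varrho^2/d)^{d/2}$, and $\sinh\beta\le C\beta$. Hence
\[
\nu(E\cap S_{\beta,j})\le e^{(\eps+\eps^2j)d}\bigl(C\eps(1+\eps j)\bigr)^{d/2}e^{-c_1jd/2}
\le e^{-d}e^{-c_1jd/4},
\]
once $\eps$ is a small enough absolute constant. Summing over $j$ and over the grid proves \eqref{eq:nuE}.

\subsubsection{High orders: Legendre polynomials}

We use three classical facts about the Legendre polynomials $L_k=\psi_k/\sqrt{2k+1}$ \cite{Szego,AAR}. These are the generating function, the product formula, and a consequence of Bernstein's bound:
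\begin{gather}
\sum_k(2k+1)t^kL_k(y)=\frac{1-t^2}{((1-t)^2+2t(1-y))^{3/2}},\qquad
L_k(x)^2=\frac1\pi\int_0^\pi L_k\bigl(x^2+(1-x^2)\cos\phi\bigr)d\phi,\label{eq:leg}\\
\psi_k(\cos\vartheta)^2\sin\vartheta\le2 .\label{eq:bern}
\end{gather}
A superscript $(1)$ marks a quantity in dimension one. Let $\nu_\beta$ be the measure $K^{(1)}_\beta(y,y)\,dy/2$ on $[-1,1]$.

\begin{lem}
\label{lem:1d}
As $q\to\infty$,
\[
I(q):=\sup_{0<\beta\le25C_0}\ \sup_{x\in[-1,1]}\int|\kappa^{(1)}_\beta(x,y)|^q\,d\nu_\beta(y)\ \longrightarrow\ 0 .
\]
\end{lem}

\begin{proof}
Write $\kappa=\kappa^{(1)}_\beta(x,y)$, $x=\cos\vartheta_0$ and $y=\cos\vartheta$. Put $j=\lceil1/\beta\rceil+1$, so that $j\ge2$ and $\beta j\le C$. Orthonormality and \eqref{eq:bern} give
\begin{equation}
\label{eq:nub}
\int\kappa^2d\nu_\beta=\frac{K^{(1)}_{2\beta}(x,x)}{K^{(1)}_\beta(x,x)}\le1,\qquad
d\nu_\beta\le\frac{d\vartheta}{1-e^{-\beta}}\le j\,d\vartheta .
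\end{equation}
Let $\varphi(t)=\sin^2(jt/2)/(j^2\sin^2(t/2))$ be the normalized Fej\'er kernel. It satisfies $0\le\varphi\le1$ and $1-\varphi(t)\ge c\min\{1,j|t|\}^2$ for $|t|\le\pi$. The formula
\[
T(\cos\vartheta)=\bigl(1-\varphi(\vartheta-\vartheta_0)\bigr)\bigl(1-\varphi(\vartheta+\vartheta_0)\bigr)
\]
defines a polynomial of degree at most $2j$ with $0\le T\le1$ on $[-1,1]$ and $T(x)=0$. The distance from $\vartheta+\vartheta_0$ to $2\pi\mathbb Z$ is at least $|\vartheta-\vartheta_0|$, so $T(y)\ge c\min\{1,j|\vartheta-\vartheta_0|\}^4$.

Let $(T_{kl})$ be the matrix of multiplication by $T$ in the basis $(\psi_k)$. It has norm at most one and vanishes for $|k-l|>2j$. The matrix $G(z)=(z^{k-l}T_{kl})$ is unitarily equivalent to it when $|z|=1$, and $z^{2j}G(z)$ is a polynomial in $z$. By the maximum principle, $G:=G(e^{-\beta/2})$ has norm at most $e^{\beta j}\le C$. The identity $T\psi_k=\sum_lT_{kl}\psi_l$ gives $Gk_y=T(y)k_y$ and $Gk_x=0$. Therefore
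\[
T(y)=|G(k_y-\kappa k_x)|\le C\sqrt{1-\kappa^2}.
\]
Thus $\kappa^2\le1-c\varrho^8$ whenever $j|\vartheta-\vartheta_0|\ge\varrho$, for any $\varrho\in(0,1)$. By \eqref{eq:nub},
\[
I(q)\le2\varrho+(1-c\varrho^8)^{q/2-1}\qquad(q\ge2).
\]
Let $q\to\infty$ and then $\varrho\to0$.
\end{proof}

Replacing $t$ by $\sqrt t$ increases the generating function in \eqref{eq:leg} by a factor of at most $8$. By the product formula, $K^{(1)}_{\beta/2}(x,x)\le8K^{(1)}_\beta(x,x)$. Under the distribution defined by $k_x$, each coordinate $k_i$ therefore satisfies $\E e^{\beta k_i/2}\le8$, and so $\E(\beta k_i)^2\le64$. It follows that
\[
\beta\sigma\le8\sqrt d,\qquad\beta(a+2\sigma)\le24d .
\]

Put $h=\eps d/p$ and fix $x$. If $a+2\sigma\le p$ at $\beta=h$, then Lemma~\ref{lem:saddle} gives $\log B^2(x)\ge F_x(h)-\eps d-1$. Otherwise $a+2\sigma=p$ at some $\beta_x\in(h,24d/p]$. Rounding $\beta_x$ up to a multiple $\beta$ of $h$ increases $F_x$ by at most $hp=\eps d$, since $F_x'\le p$. In that case Lemma~\ref{lem:saddle} gives
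\[
\log B^2(x)\ge F_x(\beta)-\eps d-32\sqrt d-1 .
\]
For large $d$, the cube is therefore covered by the sets
\[
S_\beta=\{x:\log B^2(x)\ge F_x(\beta)-2\eps d\},\qquad\beta\in\{h,2h,\dots\},\quad\beta\le25d/p .
\]
There are at most $25/\eps$ of them. For each such $\beta$ we have $\nu\le e^{\beta p}\nu_\beta^{\otimes d}\le e^{25d}\nu_\beta^{\otimes d}$, and $\kappa_\beta$ is a product over the coordinates. Lemma~\ref{lem:pack} and Markov's inequality with exponent $1/\eps$ give
\[
\nu(E\cap S_\beta)\le e^{3\eps d}\cdot e^{25d}\cdot e^{3d}\,I(1/\eps)^d\le\bigl(e^{31}I(1/\eps)\bigr)^d .
\]
By Lemma~\ref{lem:1d} we can fix $\eps$ so that $I(1/\eps)\le e^{-32}$. This proves \eqref{eq:nuE}, and with it Theorem~\ref{thm:mu4}. \qed

\subsection{Proof of Theorem~\ref{thm:pc}}

Let $c$ be the constant in Theorem~\ref{thm:mu4}, and take $C_*=8/c$. If $d\ge C_*\log\log P$, that theorem gives $\mu_4/P\le C(\log P)^{-7}$. For $N\ge P$ we have $\log^2(2N^2)/N\le C\log^2P/P$. Part (i) is now Theorem~\ref{thm:main} with $\delta=1/N$, and part (ii) is Theorem~\ref{thm:limit}. Part (iii) follows from (i) and Theorem~\ref{thm:error} with $\Lambda=\eta^2/32$. \qed

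\subsection{Proof of Theorem~\ref{thm:converse}}

We construct many well-localized polynomials and show that the sample misses one of them. Let $j$ be the largest odd integer with $2jd\le p$. The hypotheses imply $p/d\to\infty$. Since $P\le(e(p+d)/d)^d\le(Cj)^d$, they also imply $\log j\ge(\log P)^{1-o(1)}$.

Let $T_j$ be the Chebyshev polynomial of degree $j$. As $j$ is odd, $g(t)=(T_j(t/2)/t)^2$ is a polynomial of degree less than $2j$. It satisfies $g(t)\le\min\{j^2,t^{-2}\}$ for $|t|\le2$, and $g(t)\ge cj^2$ for $|t|\le1/j$. Hence
\[
\int_{-2}^2t^2g^2\,dt\le Cj,\qquad\int_{-1/j}^{1/j}g^2\,dt\ge cj^3 .
\]
For $z\in[-\frac12,\frac12]^d$, let $v_z$ be the multiple of $\prod_ig(\xi_i-z_i)$ with $\|v_z\|=1$. It has total order at most $p$, and $\int|\bm\xi-z|^2v_z^2f\le Cd/j^2$. Fix $\varrho\ge1$, and let $U_z$ be the open ball of radius $\varrho\sqrt d/j$ about $z$. Then
\begin{equation}
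\label{eq:tail}
\int_{U_z^c}v_z^2f\le C/\varrho^2 .
\end{equation}

For large $P$ these balls lie in $[-\frac34,\frac34]^d$, where \eqref{eq:bern} gives $B^2\le4^dP$. The probability $\pi_z$ that a sample falls in $U_z$ is therefore at most $(C\varrho/j)^d\le(C'\varrho)^d/P$. In particular $\pi_z\le1/2$ and $N\pi_z\le(\log P)^{o(1)}$.

Choose $J\ge j/(2\varrho\sqrt d)$ centers on a segment of length one so that their balls are disjoint. Let $Z$ count the balls that contain no sample. Then
\[
\E Z=\sum_z(1-\pi_z)^N\ge J\exp\bigl(-(\log P)^{o(1)}\bigr)\to\infty .
\]
The events that two disjoint balls are empty are negatively correlated. Hence $\operatorname{Var}Z\le\E Z$ and $\Prob(Z\ge\E Z/2)\to1$.

For each $z$ we have $\lmin(\bm M)\le N^{-1}\sum_iw(\bm Y_i)^2v_z(\bm Y_i)^2$. Given that $U_z$ is empty, the expectation of the right side is at most $2C/\varrho^2$, by \eqref{eq:tail}. Summing over $z$ gives $\E(Z\lmin(\bm M))\le2C\varrho^{-2}\,\E Z$. So for every $\eta>0$,
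\[
\limsup\Prob\bigl(\lmin(\bm M)>\eta\bigr)\le\frac{4C}{\varrho^2\eta}.
\]
Since $\varrho$ is arbitrary, the theorem follows. \qed

\section{Conclusions}

Two parameters govern the number of independent samples needed for least squares. The coherence $\mu_2$ gives the leading term, with constant one, and logarithms attach only to the fourth-order coherence $\mu_4$. For Hermite and Legendre expansions the second contribution is negligible once $d\ge C\log\log P$. Independent coherence-optimal sampling is then stable with asymptotically as few points as interpolation requires. For Legendre expansions this fails when $d=o(\log\log P)$.

Our constants are not optimized, and they give no useful guarantee for the small dimensions used in the experiments of \cite{HD}. It remains open whether $\log^2$ in Theorem~\ref{thm:main} can be reduced to a single logarithm. We have also not determined the constant in the critical dimension, or estimated $\mu_4$ for general downward closed index sets.

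\begin{thebibliography}{99}
\bibitem{Adcock} B. Adcock, Optimal sampling for least-squares approximation, Found. Comput. Math. (2025).
\bibitem{ALO} Z. Allen-Zhu, Z. Liao, L. Orecchia, Spectral sparsification and regret minimization beyond matrix multiplicative updates, Proc. STOC (2015).
\bibitem{AAR} G. E. Andrews, R. Askey, R. Roy, Special Functions, Cambridge University Press, 1999.
\bibitem{BY} Z. D. Bai, Y. Q. Yin, Limit of the smallest eigenvalue of a large dimensional sample covariance matrix, Ann. Probab. 21 (1993).
\bibitem{BSS} J. Batson, D. A. Spielman, N. Srivastava, Twice-Ramanujan sparsifiers, SIAM J. Comput. 41 (2012).
\bibitem{BvH} T. Brailovskaya, R. van Handel, Universality and sharp matrix concentration inequalities, Geom. Funct. Anal. 34 (2024).
\bibitem{BVZ} J. Bryson, R. Vershynin, H. Zhao, Marchenko--Pastur law with relaxed independence conditions, Random Matrices Theory Appl. 10 (2021).
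\bibitem{CT} D. Chafa\"i, K. Tikhomirov, On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence, Probab. Theory Related Fields 170 (2018).
\bibitem{CP} X. Chen, E. Price, Active regression via linear-sample sparsification, Proc. COLT (2019).
\bibitem{CDKU} A. Chkifa, M. Dolbeault, D. Krieg, M. Ullrich, Constructive discretization and approximation in reproducing kernel Hilbert spaces, arXiv:2602.18719 (2026).
\bibitem{CDL} A. Cohen, M. A. Davenport, D. Leviatan, On the stability and accuracy of least squares approximations, Found. Comput. Math. 13 (2013).
\bibitem{CM} A. Cohen, G. Migliorati, Optimal weighted least-squares methods, SMAI J. Comput. Math. 3 (2017).
\bibitem{CYY} B. Collins, J. Yao, W. Yuan, On spectral distribution of sample covariance matrices from large dimensional and large $k$-fold tensor products, Electron. J. Probab. 27 (2022).
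\bibitem{ChD} M. Dolbeault, M. A. Chkifa, Randomized least-squares with minimal oversampling and interpolation in general spaces, SIAM J. Numer. Anal. 62 (2024).
\bibitem{DC} M. Dolbeault, A. Cohen, Optimal pointwise sampling for $L^2$ approximation, J. Complexity 68 (2022).
\bibitem{HD} J. Hampton, A. Doostan, Coherence motivated sampling and convergence analysis of least squares polynomial chaos regression, Comput. Methods Appl. Mech. Engrg. 290 (2015) 73--97.
\bibitem{Janson} S. Janson, Gaussian Hilbert Spaces, Cambridge University Press, 1997.
\bibitem{KM} V. Koltchinskii, S. Mendelson, Bounding the smallest singular value of a random matrix without concentration, Int. Math. Res. Not. (2015).
\bibitem{KU} D. Krieg, M. Ullrich, Approximation of functions: optimal sampling and complexity, arXiv:2602.02066 (2026).
\bibitem{LS} Y. T. Lee, H. Sun, Constructing linear-sized spectral sparsification in almost-linear time, SIAM J. Comput. 47 (2018).
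\bibitem{MP} V. A. Marchenko, L. A. Pastur, Distribution of eigenvalues for some sets of random matrices, Math. USSR-Sb. 1 (1967).
\bibitem{NJZ} A. Narayan, J. D. Jakeman, T. Zhou, A Christoffel function weighted least squares algorithm for collocation approximations, Math. Comp. 86 (2017).
\bibitem{Oliveira} R. I. Oliveira, The lower tail of random quadratic forms with applications to ordinary least squares, Probab. Theory Related Fields 166 (2016).
\bibitem{Rudelson} M. Rudelson, Random vectors in the isotropic position, J. Funct. Anal. 164 (1999).
\bibitem{vSW} P. von Soosten, S. Warzel, Random characteristics for Wigner matrices, Electron. Commun. Probab. 24 (2019).
\bibitem{SV} N. Srivastava, R. Vershynin, Covariance estimation for distributions with $2+\varepsilon$ moments, Ann. Probab. 41 (2013).
\bibitem{Szego} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., American Mathematical Society, 1975.
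\bibitem{Tropp} J. A. Tropp, User-friendly tail bounds for sums of random matrices, Found. Comput. Math. 12 (2012).
\end{thebibliography}
\end{document}
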